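\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the Hausdorff measure and the law of the iterated logarithm for continued fractions with arbitrary lower bounds on the partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_\alpha$ be the set of irrational numbers whose $n$-th partial quotient is at least $\alpha_n$ for all $n$. For every sequence $(\alpha_n)$ and every $0<s<1$, we show that the $s$-dimensional Hausdorff measure of $X_\alpha$ is zero or infinite, and we decide which. Whenever it is infinite, a law of the iterated logarithm holds for an absolutely continuous measure. For $s=1/2$ and $\alpha_n\asymp(cn)^{2n}$, this happens if and only if $c\leqslant 2/e^2$. The result extends a theorem of Stadlbauer and Zhang, which requires $s=1/2$, $\sum 1/\alpha_n<\infty$ and $\alpha_n\ll n^{(1-\epsilon)n}$. We also find the optimal growth exponent for their normalisation and a series test for the absolute continuity of their measure.
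\end{abstract}

\section{Introduction and statement of the main results}

Every $x\in\I:=(0,1)\setminus\mathbb Q$ has a unique expansion
\[ x=\cfrac{1}{x_0+\cfrac{1}{x_1+\cdots}} \]
with positive integers $x_0,x_1,\ldots$ as partial quotients. By a theorem of Stackelberg (\cite{St}), the sums $\sum_{k<n}\log x_k$ obey a law of the iterated logarithm with respect to Lebesgue measure. This paper is about the corresponding problem for the sets
\[ X_\alpha:=\{x\in\I: x_n\geqslant\alpha_n \text{ for all } n\geqslant0\}, \]
where $\alpha=(\alpha_n)$ is a sequence of positive integers and the reference measure is the $s$-dimensional Hausdorff measure $\mu_s$. The notation $a_n\ll b_n$ means $a_n\leqslant Cb_n$ for some constant $C$, and $a_n\asymp b_n$ means $a_n\ll b_n\ll a_n$.

Much is known about the dimension of these sets. If $\alpha_n\to\infty$, the results of Good (\cite{Go}), \L{}uczak (\cite{Lu}) and Feng, Wu, Liang \& Tseng (\cite{FWLT}) give $\dim_H X_\alpha=1/(1+B)$, where $B=\limsup_n(\log\alpha_n)^{1/n}$. Related dimension formulas are due to Wang \& Wu (\cite{WW}), Rempe-Gillen \& Urba\'nski (\cite{RU}) and Fang, Moreira \& Zhang (\cite{FMZ}). When the set of admissible partial quotients does not depend on $n$, the Hausdorff measure was studied by Mauldin \& Urba\'nski (\cite{MU}).

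The closest earlier result is due to Stadlbauer \& Zhang (\cite[Theorem 1.1]{SZ}). Assuming $\sum1/\alpha_n<\infty$ and defining $\gamma_n$ by $\gamma_n\alpha_n^{\gamma_n}=1$, they constructed a Gibbs measure $\nu_\gamma$ on $X_\alpha$ such that, almost surely,
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}\frac{\sum_{k=0}^{n-1}(\gamma_k\log(x_k/\alpha_k)-1)}{\sqrt{2n\log\log n}}=1.
\end{equation}
They proved that $\nu_\gamma$ is absolutely continuous with respect to $\mu_{1/2}$, and that $\mu_{1/2}(X_\alpha)=\infty$, if moreover
\begin{equation}\label{eq:SZrange}
n\ll\alpha_n\ll\lambda^n\quad\text{or}\quad\lambda^n\ll\alpha_n\ll n^{(1-\epsilon)n}\qquad\text{for some }\lambda>1,\ \epsilon>0.
\end{equation}
They left open whether sets of dimension less than $1/2$ can be treated.

An absolutely continuous probability measure on $X_\alpha$ can exist only if $\mu_s(X_\alpha)>0$. Our main theorem determines when this holds, and gives a law of the iterated logarithm in every such case. For a word $w=(w_0,\ldots,w_{n-1})$, let $q(w)$ be the denominator of the finite continued fraction with these partial quotients. Let $\cW^n$ be the set of words of length $n$ with $w_k\geqslant\alpha_k$ for all $k$, and put $Z_n(s):=\sum_{w\in\cW^n}q(w)^{-2s}$. Consider the condition
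\begin{equation}\tag{$\mathrm C_s$}
\begin{cases}
\log\alpha_n\ll b^n,\text{ where } b:=(1-s)/s, & \text{if } 0<s<1/2,\\[3pt]
\alpha_n\ll e^{-d_n}(d_0d_1\cdots d_n)^2\text{ for some positive reals }d_0,d_1,\ldots, & \text{if } s=1/2,\\[3pt]
\sum_n\big(\alpha_n^s/Z_n(s)\big)^{(2s-1)/(1-s)}<\infty, & \text{if } 1/2<s<1.
\end{cases}
\end{equation}

\begin{theorem}\label{theo:main}
Let $(\alpha_n)$ be any sequence of positive integers and let $0<s<1$. If $(\mathrm C_s)$ fails, then $\mu_s(X_\alpha)=0$. If $(\mathrm C_s)$ holds, then $\mu_s(X_\alpha)=\infty$, and there is a probability measure $\nu$ on $X_\alpha$, absolutely continuous with respect to $\mu_s$, with the following property.
\begin{enumerate}
\item For $s=1/2$, there are weights $\gamma_n>0$ such that \eqref{eq:LIL} holds $\nu$-almost surely.
\item For $s<1/2$, fix $c>1$ with $\beta_n:=\lceil c^{b^n}\rceil\geqslant\alpha_n$ for all $n$. Then $\nu$ can be chosen so that
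\[ \limsup_{n\to\infty}\frac{\sum_{k=0}^{n-1}(\log(x_k/\beta_k)-1)}{\sqrt{2n\log\log n}}=1\quad\nu\text{-a.s.} \]
\item For $s>1/2$, the variance $\sigma_n^2$ of $\sum_{k<n}\log x_k$ satisfies $\sigma_n^2\asymp n$, and
\[ \limsup_{n\to\infty}\frac{\sum_{k=0}^{n-1}(\log x_k-\int\log x_k\,d\nu)}{\sqrt{2\sigma_n^2\log\log n}}=1\quad\nu\text{-a.s.} \]
\end{enumerate}
\end{theorem}

The weights in part 1 are explicit in terms of $(d_n)$, see Proposition \ref{prop:product}. In part 2 one can take $\beta_n=\alpha_n$ for \L{}uczak's sets $\{x:x_n\geqslant c^{b^n}\ \forall n\}$. In dimension $1/2$, the criterion locates the transition as follows.

\begin{corollary}\label{cor:threshold}
If $\alpha_n\ll(2n/e^2)^{2n}$, then $\mu_{1/2}(X_\alpha)=\infty$. If $\alpha_n\gg(cn)^{2n}$ for some $c>2/e^2$, then $\mu_{1/2}(X_\alpha)=0$.
\end{corollary}

One may also ask how far the theorem of Stadlbauer \& Zhang extends with their own weights, or with their own measure. In the next two theorems,
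\begin{equation}\label{eq:weights}
\alpha_n\to\infty,\qquad\gamma_n\alpha_n^{\gamma_n}=1,\qquad\Lambda_n:=\sum_{k=0}^{n-1}\log\frac{e}{\gamma_k},\qquad D_n:=\sum_{k=0}^{n-1}\frac{\gamma_k}{\alpha_k}.
\end{equation}
Since $\log\alpha_n=\gamma_n^{-1}\log\gamma_n^{-1}$, we have $0<\gamma_n\leqslant1$, $\gamma_n\to0$ and $\Lambda_n\sim\sum_{k<n}\log\log(\alpha_k+2)$. In particular, $\Lambda_n/n\to\infty$.

\begin{theorem}\label{theo:weights}
Assume \eqref{eq:weights}. Let $L_\alpha$ be the set of $x\in X_\alpha$ satisfying \eqref{eq:LIL}, and let $\rho:=\limsup_n(\log\alpha_n)/\Lambda_n$. There is a probability measure $\nu$ with independent partial quotients and $\nu(L_\alpha)=1$. If $\rho<2$, then $\nu$ is absolutely continuous with respect to $\mu_{1/2}$ and $\mu_{1/2}(L_\alpha)=\infty$. If $\rho>2$, then $\mu_{1/2}(L_\alpha)=0$.
\end{theorem}

The sequences in \eqref{eq:SZrange} have $\rho<1$, so Theorem \ref{theo:weights} contains \cite[Theorem 1.1]{SZ}. It removes the summability hypothesis and replaces $n^{(1-\epsilon)n}$ by $n^{(2-\epsilon)n}$, where the constant $2$ is optimal. Both alternatives occur for $\rho=2$ (Remark \ref{rem:rho}), and we do not classify that borderline case for these particular weights.

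\begin{theorem}\label{theo:gibbs}
Assume \eqref{eq:weights}, and let $\nu_\gamma$ be the Gibbs measure of \cite{SZ}.
\begin{enumerate}
\item On a suitable probability space there are a random point $x$ with law $\nu_\gamma$ and independent exponential variables $E_k$ of mean $1$ such that
\[ \sum_{k=0}^{n-1}\gamma_k\log(x_k/\alpha_k)=\sum_{k=0}^{n-1}E_k-\big(\tfrac12+o(1)\big)D_n+O(1)\quad\text{a.s.} \]
\item Suppose that $D_n\ll n/\log n$. Then $\nu_\gamma$ is absolutely continuous or singular with respect to $\mu_{1/2}$ according as $\sum_n\gamma_n^{-1}e^{-2\gamma_n\Lambda_n}$ converges or diverges.
\end{enumerate}
\end{theorem}

By part 1, $\nu_\gamma$ satisfies \eqref{eq:LIL} and the central limit theorem if $\alpha_n\gg\sqrt n$, because then $D_n=o(\sqrt n)$. If $\alpha_n\ll n^t$ with $t<1/2$, then $D_n\gg n^{1-t}/\log n$ and the quotient in \eqref{eq:LIL} tends to $-\infty$. Part 1 also shows that the hypothesis of part 2 holds whenever that quotient is almost surely bounded. By part 2, $\nu_\gamma$ is already singular for $\alpha_n=n^n$ (Remark \ref{rem:nn}). Theorem \ref{theo:weights} therefore requires a different measure at both ends of its range.

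We now outline the proofs. For $s\leqslant1/2$, the necessity of $(\mathrm C_s)$ comes from a recursive inequality for the Hausdorff contents of the shifted sets. For sufficiency, we take the $\log x_n$ independent and confined to intervals. At $s=1/2$, the loss of a constant factor per step would move the threshold, so both estimates have to avoid such a loss. For $s>1/2$, we use a Gibbs measure and a cover defined by a stopping rule. Theorem \ref{theo:gibbs} rests on an expansion of the conditional law of $x_n$ and a quantile coupling.

Several ingredients are taken from earlier work. The Gibbs measures, the invariance principle used for $s>1/2$, and the idea of bounding densities by a law of large numbers and the Borel--Cantelli lemma come from \cite{SZ}. Grouping all cylinders with a large next partial quotient into one interval is a standard device (\cite{Lu,MU}). Spreading mass over prescribed ranges of partial quotients is the usual way to bound the dimension from below, and our measure for $s<1/2$ is a variant of those in \cite{FWLT,FLWW}.

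\section{Non-stationary shift spaces and Gibbs measures}

Let $S(x)=1/x \bmod 1$ and $X_n:=S^n(X_\alpha)\subset(0,1/\alpha_n)$, and write $x|_n:=(x_0,\ldots,x_{n-1})$. Put $\tau_j(t):=1/(j+t)$. For a word $w=(w_0,\ldots,w_{n-1})$ of positive integers, let $\tau_w:=\tau_{w_0}\circ\cdots\circ\tau_{w_{n-1}}$, and let $[w]:=\tau_w(\I)$ be the cylinder of $w$. The empty word has $\tau_w=\mathrm{id}$ and $q(w)=1$. We use the classical estimates
\begin{equation}\label{eq:classical}
\frac{1}{4q(w)^2}\leqslant|\tau_w'|\leqslant\frac1{q(w)^2}\ \text{ on }[0,1],\qquad
\max\Big\{2^{(n-1)/2},\prod_{k<n}w_k\Big\}\leqslant q(w)\leqslant\prod_{k<n}(w_k+1).
\end{equation}

In this section $(\alpha_n)$ is arbitrary and $\gamma=(\gamma_n)$ is any sequence in $(0,1]$. For $w\in\cW^N$ and $z\in X_N$, set
\[ \Phi_w(z):=\prod_{l=0}^{N-1}\big(S^l\tau_w(z)\big)^{1+\gamma_l}. \]
If $x$ and $y$ share their first $k\geqslant1$ partial quotients, then $|\log x-\log y|\leqslant|Sx-Sy|\leqslant2^{2-k}$. Thus the logarithms of the potentials $x\mapsto x^{1+\gamma_n}$ have uniformly bounded H\"older coefficients in the symbolic metric. Since also $\sum_jj^{-1-\gamma_n}<\infty$, \cite[Theorem 2.1]{SZ} applies. It gives a probability measure $\nu_\gamma$ on $X_\alpha$ such that, for all $u\in\cW^n$ and any points $z_N\in X_N$,
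\begin{equation}\label{eq:gibbsdef}
\nu_\gamma[u]=\lim_{N\to\infty}\frac{\sum_{w\in\cW^N,\ [w]\subset[u]}\Phi_w(z_N)}{\sum_{w\in\cW^N}\Phi_w(z_N)}.
\end{equation}
We call $\nu_\gamma$ the Gibbs measure. Put $\kappa_n:=\gamma_n/\alpha_n$ and $\eta_n:=\alpha_{n-1}^{-1}+\alpha_n^{-1}+\alpha_{n+1}^{-1}$, where $\alpha_{-1}:=1$.

\begin{lemma}\label{lem:conditional}
Let $u\in\cW^n$ and $p(j|u):=\nu_\gamma[uj]/\nu_\gamma[u]$. For integers $j,m\geqslant\alpha_n$, and with absolute implied constants,
\begin{align}
p(j|u)&=\frac{\gamma_n}{j}\Big(\frac{j}{\alpha_n}\Big)^{-\gamma_n}\exp\Big(-\frac{\kappa_n}2+O\big(\eta_n(\kappa_n+1/j)\big)\Big),\label{eq:p}\\
\sum_{j\geqslant m}p(j|u)&=(m/\alpha_n)^{-\gamma_n}e^{O(\kappa_n)},\label{eq:tail}\\
\sum_{j\geqslant\alpha_n}\gamma_n\log(j/\alpha_n)\,p(j|u)&=1-\frac{\kappa_n}{2}+O(\eta_n\kappa_n).\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
Let $\pi(t):=\gamma_n\alpha_n^{\gamma_n}t^{-1-\gamma_n}$ and $f(t):=\gamma_n\log(t/\alpha_n)\pi(t)$. On $[\alpha_n,\infty)$, both functions have integral $1$, and $|\pi''|$ and $|f''|$ have integral $O(\kappa_n/\alpha_n)$. As $\pi(\alpha_n)=\kappa_n$ and $f(\alpha_n)=0$, the trapezoidal rule gives
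\begin{equation}\label{eq:trapez}
\sum_{j\geqslant\alpha_n}\pi(j)=1+\frac{\kappa_n}2+O(\eta_n\kappa_n),\qquad\sum_{j\geqslant\alpha_n}f(j)=1+O(\eta_n\kappa_n).
\end{equation}
Comparison with integrals also gives
\begin{equation}\label{eq:small}
\sum_{j\geqslant m}\frac{\pi(j)}j\leqslant2\pi(m)\leqslant2\kappa_n\Big(\frac m{\alpha_n}\Big)^{-\gamma_n},\qquad\sum_{j\geqslant\alpha_n}\frac{f(j)}j\ll\kappa_n.
\end{equation}

Fix $N>n$, $z\in X_N$ and all letters of $w\in\cW^N$ except $j=w_n$. The factors of $\Phi_w(z)$ with $l>n$ do not depend on $j$. The point $t:=S^n\tau_w(z)$ equals $1/(j+y)$ with $0<y<1/\alpha_{n+1}$, so the factor with $l=n$ is $j^{-1-\gamma_n}e^{O(\eta_n/j)}$. For $l<n$, we have $S^l\tau_w(z)=1/(w_l+\tau_v(t))$ with $v=(w_{l+1},\ldots,w_{n-1})$. Since $w_lq(v)\geqslant\alpha_{n-1}$, it follows from \eqref{eq:classical} that
\[ \Big|\log\frac{w_l+\tau_v(t)}{w_l+\tau_v(0)}\Big|\leqslant\frac{t}{w_lq(v)^2}\leqslant\frac{2^{-(n-l-2)/2}}{j\alpha_{n-1}}. \]
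Summing over $l$, we find that $\Phi_w(z)$ equals $\pi(j)e^{O(\eta_n/j)}$ times a factor independent of $j$.

By \eqref{eq:trapez} and \eqref{eq:small}, the sum of $\pi(j)e^{O(\eta_n/j)}$ over $j\geqslant\alpha_n$ is $1+\kappa_n/2+O(\eta_n\kappa_n)$. It is also bounded away from $0$, and $\kappa_n\leqslant\eta_n\leqslant3$, so it equals $\exp(\kappa_n/2+O(\eta_n\kappa_n))$. Hence \eqref{eq:p} holds for the conditional law of $w_n$ given all the other letters, under the weights $\Phi_w(z)$. Averaging over $w_{n+1},\ldots,w_{N-1}$ and letting $N\to\infty$ proves \eqref{eq:p}.

Next, $0\leqslant\sum_{j\geqslant m}\pi(j)-(m/\alpha_n)^{-\gamma_n}\leqslant\pi(m)$. By \eqref{eq:p} and \eqref{eq:small}, the ratio of $\sum_{j\geqslant m}p(j|u)$ to $(m/\alpha_n)^{-\gamma_n}$ is therefore $1+O(\kappa_n)$ and bounded away from $0$. This is \eqref{eq:tail}. Finally, the left side of \eqref{eq:mean} equals $\sum_jf(j)\big(1-\kappa_n/2+O(\eta_n(\kappa_n+1/j))\big)$, and \eqref{eq:trapez} and \eqref{eq:small} complete the proof.
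\end{proof}

For $1/2<s<1$, let $\nu^{(s)}$ be the Gibbs measure with $\gamma_n=2s-1$ for all $n$. In this case $\Phi_w(z)=|\tau_w'(z)|^s$, and $|\tau_{uv}'(z)|\asymp q(u)^{-2}|\tau_v'(z)|$. So \eqref{eq:gibbsdef} and \eqref{eq:tail} give, uniformly in $n$, $u\in\cW^n$ and real $t\geqslant1$,
\begin{equation}\label{eq:nus}
\nu^{(s)}[u]\asymp\frac{q(u)^{-2s}}{Z_n(s)},\qquad\nu^{(s)}\big(x_n\geqslant t\alpha_n\,\big|\,[u]\big)\asymp t^{1-2s}.
\end{equation}

\section{An almost sure invariance principle}

Lemma \ref{lem:conditional} allows us to couple the partial quotients, term by term, with independent variables. As in \eqref{eq:weights}, we write $D_n=\sum_{k<n}\kappa_k$.

\begin{proposition}\label{prop:coupling}
Let $\alpha_n\to\infty$ and $\gamma_n\in(0,1]$, and let $(E_n)$ be independent exponential variables of mean $1$. There is a function $x$ of $(E_n)$ with law $\nu_\gamma$ such that $r_n:=\gamma_n\log(x_n/\alpha_n)-E_n$ satisfies $|r_n|\ll\kappa_n$ and, almost surely,
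\[ \sum_{k<n}r_k=-\big(\tfrac12+o(1)\big)D_n+O(1),\qquad\sum_{k<n}\frac1{x_k}=O(D_n+n^{2/3}). \]
\end{proposition}

\begin{proof}
Given $x|_n$, put $F(m):=\sum_{j\geqslant m}p(j\,|\,x|_n)$, and let $x_n$ be the integer $m\geqslant\alpha_n$ with $F(m+1)<e^{-E_n}\leqslant F(m)$. The variable $e^{-E_n}$ is uniform on $(0,1)$ and independent of $\cF_n:=\sigma(E_0,\ldots,E_{n-1})$, so $x$ has law $\nu_\gamma$. By \eqref{eq:tail},
\[ \gamma_n\log\frac{x_n}{\alpha_n}-O(\kappa_n)\leqslant E_n\leqslant\gamma_n\log\frac{x_n+1}{\alpha_n}+O(\kappa_n). \]
Thus $|r_n|\ll\kappa_n$, which gives the first formula if $(D_n)$ is bounded.

Suppose that $D_n\to\infty$. By \eqref{eq:mean} and $\eta_n\to0$, we have $\sum_{k<n}\E(r_k|\cF_k)=-(\frac12+o(1))D_n$. As $\sum_k\kappa_k^2/D_{k+1}^2<\infty$, the martingale $\sum_{k<n}(r_k-\E(r_k|\cF_k))/D_{k+1}$ is bounded in $L^2$ and converges almost surely. Kronecker's lemma gives $\sum_{k<n}(r_k-\E(r_k|\cF_k))=o(D_n)$, and the first formula follows.

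For the second, note that $\E(1/x_k|\cF_k)\ll\kappa_k$ by \eqref{eq:p} and \eqref{eq:small}, and that a martingale with bounded increments is almost surely $o(n^{2/3})$.
\end{proof}

\section{The law of the iterated logarithm}

\subsection{Constant exponents}

For $s>1/2$ we use the following special case of results in \cite{SZ}.

\begin{theorem}[{\cite[Theorem 2.2, Proposition 2.4 and Theorem 3.2]{SZ}}]\label{theo:SZ}
Let $f_k$ be a function of $x_k$ alone, with $\int f_k\,d\nu_\gamma=0$ and $\sup_k\int f_k^4\,d\nu_\gamma<\infty$. Put $\cG_n:=\sigma(x_n,x_{n+1},\ldots)$ and $\sigma_n:=\|\sum_{k<n}f_k\|_2$.
\begin{enumerate}
\item There is $\vartheta\in(0,1)$ with $\|\E(f_k|\cG_n)\|_\infty\ll\vartheta^{n-k}$ for all $k<n$.
\item If $\sum_{n\geqslant1}\sigma_n^{-4}<\infty$, then on an enlarged space there are independent centred Gaussian variables $G_k$ with $(\sum_{k<n}\Var G_k)^{1/2}=\sigma_n+O(1)$ and $\sum_{k<n}(f_k-G_k)=o\big(\sqrt{\sigma_n^2\log\log\sigma_n^2}\big)$ almost surely.
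\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:LILs}
For any $(\alpha_n)$ and $1/2<s<1$, the measure $\nu^{(s)}$ has the property in part 3 of Theorem \ref{theo:main}.
\end{proposition}

\begin{proof}
Let $f_k:=\log x_k-\int\log x_k\,d\nu^{(s)}$. By \eqref{eq:nus}, the fourth moments of the $f_k$ are bounded, and $\inf_k\nu^{(s)}(f_k>K)>0$ for every $K$. We use the reverse martingale decomposition from the proof of \cite[Theorem 3.2]{SZ}. By Theorem \ref{theo:SZ}, the functions $h_n:=\E(\sum_{k<n}f_k|\cG_n)$ are uniformly bounded. Hence $U_k:=f_k+h_k-h_{k+1}$ satisfies $\E U_k^2\asymp1$. Moreover, $U_k$ is $\cG_k$-measurable and $\E(U_k|\cG_{k+1})=0$. So $\sum_{k<n}f_k=\sum_{k<n}U_k+h_n$ is an orthogonal decomposition, and $\sigma_n^2\asymp n$.

Part 2 of Theorem \ref{theo:SZ} now applies. Since $|\sigma_{n+1}-\sigma_n|\leqslant\|f_n\|_2\ll1$, the numbers $v_n:=\sum_{k<n}\Var G_k$ satisfy $v_n\sim\sigma_n^2$ and $v_{n+1}/v_n\to1$. The sums $\sum_{k<n}G_k$ are distributed as a Brownian motion at the times $v_n$, and Brownian motion obeys the law of the iterated logarithm along any such sequence of times.
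\end{proof}

\subsection{Independent partial quotients}

Let $(\xi_n)$ be independent and identically distributed, with values in $[0,M]$ and with a density bounded by $1$. Given reals $\beta_n\geqslant\alpha_n$ and $g_n>0$, define a random point $x$ by
\begin{equation}\label{eq:product}
x_n:=\big\lfloor(\beta_n+2)e^{g_n\xi_n}\big\rfloor-1 .
\end{equation}
Then $\beta_ne^{g_n\xi_n}\leqslant x_n\leqslant(\beta_n+2)e^{g_n\xi_n}$, so $x\in X_\alpha$. The event $x_n=j$ confines $\xi_n$ to an interval of length $g_n^{-1}\log\frac{j+2}{j+1}$. Therefore
\begin{equation}\label{eq:productbounds}
0\leqslant\log\frac{x_n}{\beta_n}-g_n\xi_n\leqslant\frac2{\beta_n},\qquad\P(x_n=j)\leqslant\frac1{g_n(j+1)}.
\end{equation}
We use two laws for $\xi_n$. One is the uniform law on $[0,1]$. The other has the density $\psi:=\frac34\mathbf 1_{[0,1]}+\frac1{12}\mathbf 1_{(1,4]}$, with mean $1$ and variance $1$. Put $\omega_n:=5$ if $9$ divides $n$, and $\omega_n:=1/2$ otherwise.

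\begin{proposition}\label{prop:product}
Let $x$ be given by \eqref{eq:product}.
\begin{enumerate}
\item[(a)] Let $\xi_n$ be uniform, $\beta_n=\alpha_n$ and $g_n=d_n$, where $d_n>0$ and $\alpha_nd_n\geqslant n$. Then \eqref{eq:LIL} holds almost surely with $\gamma_n:=2\omega_n/d_n$.
\item[(b)] Let $\xi_n$ have density $\psi$, and let $g_n=1$ and $\sum1/\beta_n<\infty$. Then the formula in part 2 of Theorem \ref{theo:main} holds almost surely.
\item[(c)] Assume \eqref{eq:weights}. Let $\xi_n$ have density $\psi$, and let $\beta_n=\alpha_n$. Then there is a choice of $g_n\sim1/\gamma_n$ for which \eqref{eq:LIL} holds almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we apply Kolmogorov's law of the iterated logarithm to uniformly bounded independent variables.

(a) Over one period, the $\omega_k$ add up to $9$ and the $\omega_k^2$ add up to $27$. By \eqref{eq:productbounds},
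\[ \sum_{k<n}(\gamma_k\log(x_k/\alpha_k)-1)=\sum_{k<n}\omega_k(2\xi_k-1)+O(\log n), \]
and the sum on the right is centred with variance $\frac13\sum_{k<n}\omega_k^2=n+O(1)$.

(b) Here $\sum_{k<n}\log(x_k/\beta_k)=\sum_{k<n}\xi_k+O(1)$.

(c) As a function of $g_n>0$, the mean $\E\log(x_n/\alpha_n)$ is continuous, by dominated convergence and because $\xi_n$ has a density. By \eqref{eq:productbounds}, it lies between $g_n$ and $g_n+2/\alpha_n$. If $\alpha_n\geqslant3$, we can therefore choose $g_n\in[1/\gamma_n-2/\alpha_n,1/\gamma_n]$ so that this mean is $1/\gamma_n$. For the finitely many other $n$, take $g_n=1$. Then the variables $\gamma_n\log(x_n/\alpha_n)=\xi_n+O(1/\alpha_n)$ have mean exactly $1$ for large $n$, and their variances tend to $1$.
\end{proof}

The factor $\omega_n$ only normalises the constant. With the weights $2/d_n$, the same proof gives \eqref{eq:LIL} with $1/\sqrt3$ on the right.

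\section{Hausdorff measure}

\subsection{Necessity of the growth condition}

Let $\mu_s^\infty(A)$ be the Hausdorff content of $A$, that is, the infimum of $\sum|J_i|^s$ over all countable covers of $A$ by intervals $J_i$. It vanishes if and only if $\mu_s(A)$ does.

\begin{proposition}\label{prop:necessary}
Let $0<s<1$. If $\mu_s(X_\alpha)>0$, then $(\mathrm C_s)$ holds.
\end{proposition}

\begin{proof}
Put $H_n:=\mu_s^\infty(X_n)$, so that $H_0>0$ and $H_n\leqslant\alpha_n^{-s}$. For $T>0$, the set $X_n$ is covered by $(0,1/T]$ and the sets $\tau_j(X_{n+1})$ with $\alpha_n\leqslant j<T$. As $|\tau_j'|\leqslant j^{-2}$,
\begin{equation}\label{eq:recursion}
H_n\leqslant T^{-s}+H_{n+1}\sum_{\alpha_n\leqslant j<T}j^{-2s}.
\end{equation}
Letting $T\to\infty$ shows that $H_{n+1}=0$ would imply $H_n=0$. Hence all $H_n$ are positive.

\medskip\noindent\emph{The case $s=1/2$.} Take $T=T_n:=\max\{\alpha_n,H_{n+1}^{-2}\}$ and put $d_n:=2+\log(T_n/\alpha_n)\geqslant2$. The sum in \eqref{eq:recursion} is at most $1+\log(T_n/\alpha_n)$, and $T_n^{-1/2}\leqslant H_{n+1}$. So $H_n\leqslant d_nH_{n+1}$, and
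\[ \alpha_ne^{d_n}=e^2T_n\leqslant e^2\max\{H_n^{-2},H_{n+1}^{-2}\}\leqslant e^2H_0^{-2}(d_0\cdots d_n)^2. \]

\medskip\noindent\emph{The case $s<1/2$.} The sum in \eqref{eq:recursion} is at most $T^{1-2s}/(1-2s)$. The choice $T=H_{n+1}^{-1/(1-s)}$ gives $H_n\leqslant CH_{n+1}^{1/b}$ with $C=C(s)$. Thus $-\log H_{n+1}\leqslant b(-\log H_n+\log C)$. Since $b>1$, we obtain $s\log\alpha_n\leqslant-\log H_n\ll b^n$.

\medskip\noindent\emph{The case $s>1/2$.} Let $u_n$ be the $n$-th term of the series in $(\mathrm C_s)$ and put $a:=s/(2s-1)>1$, so that $\alpha_n^{-s}Z_n(s)=u_n^{1-a}$. By \eqref{eq:nus}, there is $c\in(0,1]$ such that
\[ \nu^{(s)}\big(x_n\geqslant t\alpha_n\,\big|\,[w]\big)\geqslant\min\{1,ct^{1-2s}\}\qquad\text{for all } n,\ w\in\cW^n\text{ and }t>0. \]
Fix $N$. For $0\leqslant n\leqslant N$, put $R_n:=\sum_{k=n}^Nu_k$ and define $t_n>0$ by $ct_n^{1-2s}=au_n/R_n$. Let $\mathcal V_n$ be the set of $w\in\cW^n$ with $w_k<t_k\alpha_k$ for all $k<n$. By Bernoulli's inequality,
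\[ \sum_{w\in\mathcal V_n}\nu^{(s)}[w]\leqslant\prod_{k<n}\max\Big\{0,1-\frac{au_k}{R_k}\Big\}\leqslant\prod_{k<n}\Big(1-\frac{u_k}{R_k}\Big)^a=\Big(\frac{R_n}{R_0}\Big)^a. \]
Since $t_N\leqslant1$, each $x\in X_\alpha$ has a first index $n\leqslant N$ with $x_n\geqslant t_n\alpha_n$. So $X_\alpha$ is covered by the sets $\{x\in[w]:x_n\geqslant t_n\alpha_n\}$ with $n\leqslant N$ and $w\in\mathcal V_n$. Such a set has diameter at most $q(w)^{-2}/(t_n\alpha_n)$. Using \eqref{eq:nus} and $t_n^{-s}=(au_n/(cR_n))^a$, we get
\[ H_0\ll\sum_{n=0}^Nt_n^{-s}\alpha_n^{-s}Z_n(s)\Big(\frac{R_n}{R_0}\Big)^a\ll\sum_{n=0}^N\Big(\frac{u_n}{R_n}\Big)^au_n^{1-a}\Big(\frac{R_n}{R_0}\Big)^a=R_0^{1-a}, \]
with constants independent of $N$. As $H_0>0$ and $a>1$, the partial sums $R_0=\sum_{k\leqslant N}u_k$ are bounded.
\end{proof}

\subsection{Absolute continuity}

For a probability measure $\nu$ on $X_\alpha$ and $0<s<1$, put
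\[ \Theta_n(x):=\nu[x|_{n+1}]\;q(x|_n)^{2s}\,x_n^{1+s}. \]
The following form of the mass distribution principle needs no separation between cylinders.

\begin{lemma}\label{lem:density}
\begin{enumerate}
\item If $\sup_n\Theta_n<\infty$ $\nu$-almost surely, then $\nu$ is absolutely continuous with respect to $\mu_s$. If $\Theta_n\to0$ $\nu$-almost surely, then in addition $\mu_s(A)=\infty$ for every Borel set $A$ with $\nu(A)>0$.
\item If $\nu$ is a Gibbs measure and $\sup_n\Theta_n=\infty$ $\nu$-almost surely, then $\nu$ is singular with respect to $\mu_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $w$ and integers $1\leqslant u<v\leqslant\infty$, call the interval $B(w,u,v):=\tau_w([1/v,1/u])$ a \emph{block}. Its irrational points form the set $\bigcup_{u\leqslant j<v}[wj]$, and its length is $\asymp q(w)^{-2}(1/u-1/v)$.

We first show that an interval $J$ with distinct endpoints $x,y\in\I$ is covered by at most two blocks of length $\ll|J|$. Let $w$ be the longest common initial word of $x$ and $y$, let $n$ be its length, and assume $u:=x_n<v:=y_n$. If $v\geqslant u+2$, then $S^nx-S^ny\geqslant\frac1{u+1}-\frac1v$. If $v=u+1$ and $x_{n+1}\geqslant2$, then $S^nx-S^ny\geqslant\frac1{u+1/2}-\frac1{u+1}$. In both cases $S^nx-S^ny\gg\frac1u-\frac1{v+1}$, and the block $B(w,u,v+1)$ suffices. In the remaining case, $v=u+1$ and $x_{n+1}=1$. The point $\tau_{wu1}(0)=\tau_{wv}(0)$ then divides $J$ into
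\[ \tau_{wu1}([0,S^{n+2}x])\subset B(wu1,x_{n+2},\infty)\quad\text{and}\quad\tau_{wv}([0,S^{n+1}y])\subset B(wv,y_{n+1},\infty). \]
Both blocks have length $\ll|J|$, because $1/x_{n+2}\leqslant2S^{n+2}x$ and $1/y_{n+1}\leqslant2S^{n+1}y$.

Next we show that there is $C=C(s)$ such that, for Borel sets $A\subset X_\alpha$ and $K>0$,
\begin{equation}\label{eq:mdp}
\limsup_n\Theta_n<K\text{ on }A\quad\Longrightarrow\quad\nu(A)\leqslant CK\mu_s(A).
\end{equation}
Let $A_N:=\{x\in A:\Theta_n(x)\leqslant K\text{ for all }n\geqslant N\}$. Fix $w^*\in\cW^N$, and let $m$ be the restriction of $\nu$ to $A_N\cap[w^*]$. If $w$ has length at least $N$, then $[wj]$ either misses $A_N$ or satisfies $\nu[wj]\leqslant Kq(w)^{-2s}j^{-1-s}$. So, for $B=B(w,u,v)$,
\[ m(B)\ll Kq(w)^{-2s}(u^{-s}-v^{-s})\leqslant Kq(w)^{-2s}(1/u-1/v)^s\ll K|B|^s. \]
If $w$ is shorter, then $B$ either misses $[w^*]$ or contains the block $B(w^*,1,\infty)$, which carries $m$. Thus the bound holds for all blocks. By the first step and approximation, $m(J)\ll K|J|^s$ for all intervals $J$. Hence $\nu(A_N\cap[w^*])\leqslant CK\mu_s(A\cap[w^*])$. Summing over $w^*$ and letting $N\to\infty$ proves \eqref{eq:mdp}. The two statements in part 1 follow by letting $K\to\infty$ and $K\to0$, respectively.

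For part 2, the block $B=B(x|_n,x_n,\infty)$ contains $x$ and has length at most $q(x|_n)^{-2}/x_n$. By \eqref{eq:p} and \eqref{eq:tail},
\[ \nu(B)\gg x_n\,\nu[x|_{n+1}]\geqslant\Theta_n(x)|B|^s. \]
So $\limsup_{r\to0}r^{-s}\nu([x-r,x+r])=\infty$ for $\nu$-almost every $x$. The set of points with this property is $\mu_s$-null (\cite[Proposition 4.9]{Fa}).
\end{proof}

If $s\leqslant1/2$ and $\nu$ is the law of the point \eqref{eq:product}, then \eqref{eq:classical} and \eqref{eq:productbounds} give, almost surely,
\begin{equation}\label{eq:thetaproduct}
\Theta_n\leqslant\frac{x_n^s}{g_0\cdots g_n}\prod_{k<n}(x_k+1)^{2s-1}\leqslant\frac{(3\beta_ne^{Mg_n})^s}{g_0\cdots g_n}\prod_{k<n}\beta_k^{2s-1}.
\end{equation}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{theo:main}]
If $(\mathrm C_s)$ fails, then $\mu_s(X_\alpha)=0$ by Proposition \ref{prop:necessary}. Assume now that $(\mathrm C_s)$ holds.

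Let $s=1/2$. Replace $d_n$ by $\max\{d_n,2,n-\log\alpha_n\}$ for every $n$. This preserves the bound $\alpha_ne^{d_n}\ll(d_0\cdots d_n)^2$. Indeed, the right side does not decrease and becomes at least $4^{n+1}$, while the left side either grows by a factor of at most $e^2$ or becomes $e^n$. We now have $\alpha_nd_n\geqslant d_n+\log\alpha_n\geqslant n$. Let $\nu$ be the law of $x$ in Proposition \ref{prop:product}(a), so that \eqref{eq:LIL} holds. By \eqref{eq:thetaproduct},
\[ \Theta_n\leqslant\frac{(3\alpha_ne^{d_n})^{1/2}}{d_0\cdots d_n}\ll1, \]
and $\nu$ is absolutely continuous by Lemma \ref{lem:density}.

Let $s<1/2$, and let $\nu$ be the law of $x$ in Proposition \ref{prop:product}(b) with $\beta_n=\lceil c^{b^n}\rceil$. Since $1-2s=s(b-1)$, \eqref{eq:thetaproduct} gives
\[ \Theta_n\ll c^{\,sb^n-(1-2s)(b^n-1)/(b-1)}=c^s. \]
Again $\nu$ is absolutely continuous.

In both cases $\mu_s(X_\alpha)>0$. As $X_\alpha$ is the disjoint union of the sets $\tau_j(X_1)$ with $j\geqslant\alpha_0$, it follows that $\mu_s(X_1)>0$. Therefore $\mu_s(X_\alpha)\geqslant\mu_s(X_1)\sum_{j\geqslant\alpha_0}(j+1)^{-2s}=\infty$.

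Finally, let $s>1/2$ and $\nu=\nu^{(s)}$. By \eqref{eq:p} and \eqref{eq:nus},
\[ \Theta_n\asymp\frac{\alpha_n^s}{Z_n(s)}\Big(\frac{x_n}{\alpha_n}\Big)^{1-s},\qquad\text{and so}\qquad\nu(\Theta_n>\epsilon)\ll\Big(\frac{\alpha_n^s}{\epsilon Z_n(s)}\Big)^{(2s-1)/(1-s)} \]
for every $\epsilon>0$. By the Borel--Cantelli lemma, $\Theta_n\to0$ almost surely. Lemma \ref{lem:density} and Proposition \ref{prop:LILs} complete the proof.
\end{proof}

\begin{remark}
Condition $(\mathrm C_{1/2})$ can be tested by a recursion with one parameter. It holds if and only if, for some $C>0$, the equations $\alpha_n=Ce^{-d_n}(d_0\cdots d_n)^2$ can be solved successively with $d_n\geqslant2$. To see this, start from a solution of the inequality with $d_n\geqslant2$, and increase $d_0,d_1,\ldots$ in turn until equality holds. This is possible because $t^2e^{-t}$ decreases to $0$ on $[2,\infty)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
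For the first assertion, take $d_0=1$ and $d_n=2n$ for $n\geqslant1$. Then
\[ e^{-d_n}(d_0\cdots d_n)^2=e^{-2n}4^n(n!)^2\geqslant(2n/e^2)^{2n}. \]
For the second, suppose that $(\mathrm C_{1/2})$ holds. Write $d_n=2ny_n$ for $n\geqslant1$, and put $\bar y_n:=\frac1n\sum_{k=1}^ny_k$. By Stirling's formula and $\log y\leqslant y-1$,
\[ \log(cn)+y_n\leqslant\log\frac{2n}e+\frac1n\sum_{k=1}^n\log y_k+o(1)\leqslant\log\frac{2n}{e^2}+\bar y_n+o(1). \]
Hence $(n-1)(\bar y_n-\bar y_{n-1})=y_n-\bar y_n\leqslant-\log(ce^2/2)+o(1)$. As $ce^2/2>1$ and the harmonic series diverges, $\bar y_n\to-\infty$. This contradicts $y_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:weights}]
Let $\nu$ be the law of $x$ in Proposition \ref{prop:product}(c), so that $\nu(L_\alpha)=1$. By \eqref{eq:thetaproduct} with $s=1/2$ and $M=4$,
\begin{equation}\label{eq:thetaweights}
\log\Theta_n\leqslant\tfrac12\log\alpha_n+2g_n-\sum_{k\leqslant n}\log g_k+O(1).
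\end{equation}
Here $g_n\sim1/\gamma_n=o(\log\alpha_n)$ and $\sum_{k\leqslant n}\log g_k\geqslant(1-o(1))\Lambda_n$. If $\rho<2$, it follows that $\log\Theta_n\leqslant(\rho/2-1+o(1))\Lambda_n\to-\infty$. Lemma \ref{lem:density} then gives absolute continuity and $\mu_{1/2}(L_\alpha)=\infty$.

Now let $\rho>2$. The set $L_\alpha$ is contained in the union of the sets
\[ Y_N:=\Big\{x\in X_\alpha:\sum_{k<n}\gamma_k\log(x_k/\alpha_k)\leqslant2n\text{ for all }n\geqslant N\Big\}. \]
For $n\geqslant N$, cover $Y_N$ by the sets $\tau_w(X_n)$ with $w\in\cW^n$ and $e^{2n}\prod_{k<n}(w_k/\alpha_k)^{-\gamma_k}\geqslant1$. Such a set has diameter at most $\alpha_n^{-1}\prod_{k<n}w_k^{-2}$. Since $\sum_{j\geqslant\alpha_k}j^{-1}(j/\alpha_k)^{-\gamma_k}\leqslant1+1/\gamma_k\leqslant e/\gamma_k$, we obtain
\[ \mu_{1/2}^\infty(Y_N)\leqslant\alpha_n^{-1/2}e^{2n}\prod_{k<n}\sum_{j\geqslant\alpha_k}\frac1j\Big(\frac j{\alpha_k}\Big)^{-\gamma_k}\leqslant\exp\big(2n+\Lambda_n-\tfrac12\log\alpha_n\big). \]
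As $n=o(\Lambda_n)$ and $\rho>2$, the right side tends to $0$ along a subsequence. Hence $\mu_{1/2}(L_\alpha)=0$.
\end{proof}

\begin{remark}\label{rem:rho}
For $\alpha_n=\lceil(cn)^{2n}\rceil$, we have $1/\gamma_n\sim2n$ and $\rho=2$. The right side of \eqref{eq:thetaweights} is then $n\log(ce^5/2)+o(n)$. So $\mu_{1/2}(L_\alpha)=\infty$ for $c<2/e^5$, whereas $\mu_{1/2}(L_\alpha)=0$ for $c>2/e^2$ by Corollary \ref{cor:threshold}.

The weights \eqref{eq:weights} cannot be used throughout part 1 of Theorem \ref{theo:main}, even if $\sum1/\alpha_n<\infty$. Let $\alpha_n=n^n$ if $n$ is a power of $2$, and $\alpha_n=(n+1)^2$ otherwise. Then $\mu_{1/2}(X_\alpha)=\infty$ by Corollary \ref{cor:threshold}. However, $\Lambda_n\sim n\log\log n$, so $\rho=\infty$ and $\mu_{1/2}(L_\alpha)=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:gibbs}]
Part 1 is contained in Proposition \ref{prop:coupling}. For part 2, we use the same coupling and take $s=1/2$. By \eqref{eq:classical}, \eqref{eq:p} and $|r_k|\ll\kappa_k$,
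\[ \log\Theta_n=\tfrac12\log x_n+\sum_{k\leqslant n}\big(\log\gamma_k-E_k+O(\kappa_k+1/x_k)\big),\qquad\log x_n=\log\alpha_n+\frac{E_n}{\gamma_n}+O(1). \]
From now on, implied constants may be random. Almost surely, $\sum_{k\leqslant n}E_k=n+O(n^{2/3})$ and $E_n=O(\log n)$. Proposition \ref{prop:coupling} and $D_n\ll n/\log n$ therefore give
\begin{equation}\label{eq:thetagibbs}
\log\Theta_n=\frac{E_n}{2\gamma_n}+\tfrac12\log\alpha_n-\Lambda_n+\log\gamma_n+O\Big(\frac n{\log n}\Big)\quad\text{a.s.}
\end{equation}
Put $\ell_n:=\gamma_n(2\Lambda_n-\log\alpha_n)=2\gamma_n\Lambda_n+\log\gamma_n$. The series in the theorem is $\sum_ne^{-\ell_n}$.

Let $I:=\{n\geqslant3:\gamma_n\geqslant(\log n)/n\}$. For $n\in I$, we have $\log\alpha_n=\gamma_n^{-1}\log\gamma_n^{-1}\leqslant n$. As $\Lambda_n/n\to\infty$, it follows that $\ell_n\geqslant2\log n$ for large $n\in I$, and so $\sum_{n\in I}e^{-\ell_n}<\infty$. Moreover, \eqref{eq:thetagibbs} gives $\log\Theta_n\leqslant-\Lambda_n+O(n)\to-\infty$ along $I$.

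For $n\geqslant3$ outside $I$, both $n/\log n$ and $|\log\gamma_n|$ are at most $1/\gamma_n$. Then \eqref{eq:thetagibbs} becomes
\[ \log\Theta_n=\frac{E_n-\ell_n+O(1)}{2\gamma_n}. \]
For every real $K$, we have $\P(E_n-\ell_n>K)=\min\{1,e^{-K-\ell_n}\}$. If the series converges, the first Borel--Cantelli lemma gives $E_n-\ell_n\to-\infty$, and so $\Theta_n\to0$ almost surely. If it diverges, then it diverges over $n\notin I$. Since the $E_n$ are independent, the second Borel--Cantelli lemma gives $\limsup_{n\notin I}(E_n-\ell_n)=\infty$, and so $\sup_n\Theta_n=\infty$ almost surely. In both cases Lemma \ref{lem:density} gives the assertion.
\end{proof}

\begin{remark}\label{rem:nn}
Let $t\geqslant0$ and $\alpha_n=\lceil(n/\log^tn)^n\rceil$ for large $n$. Then $1/\gamma_n=n(1-\epsilon_n)$ with $\epsilon_n\log n=t\log\log n+o(1)$, and $\Lambda_n=n\log n+o(n)$. Hence
\[ \ell_n=\frac{2\log n}{1-\epsilon_n}-\log n+o(1)=\log n+2t\log\log n+o(1). \]
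Thus $\nu_\gamma$ is absolutely continuous with respect to $\mu_{1/2}$ for $t>1/2$, and singular for $t\leqslant1/2$.
\end{remark}

\end{document}
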